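\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\oo}{\mathcal O}
\newcommand{\ty}{\mathbf t}
\newcommand{\kb}{\overline K}
\newcommand{\gq}{\Gamma_{\Q}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{Res}}

\begin{document}
\title{The Theorem of the index over arbitrary valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Newton polygon, valued field, index, defect, elementary divisors}
\subjclass[2020]{Primary 12J20; Secondary 11S15, 13A18, 13B22}

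\begin{abstract}
The Theorem of the index of Gu\`ardia, Montes and Nart computes the index of a separable $p$-adic polynomial from its Newton polygons of higher order. We prove it for every monic squarefree polynomial over every valuation ring, with no hypothesis on the rank, the residue field or the defect. With suitable representatives, $\lceil\log_2n\rceil$ orders suffice in degree $n$. We also obtain from the polygons all the elementary divisors of the integral closure modulo the equation order.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\theta$ be an algebraic integer and $p$ a prime. R. Dedekind showed how to decide whether $p$ divides the index of $\Z[\theta]$ in the maximal order. \O. Ore turned this criterion into an estimate, by counting lattice points under certain Newton polygons \cite{ore}. The estimate became a formula in the work of J. Gu\`ardia, J. Montes and E. Nart. For a monic separable polynomial $f$ over the integers of a $p$-adic field, they attach a number $\ind_r(f)$ to the Newton polygons of order $r$. Their \emph{Theorem of the index} \cite[Thm.~4.18]{gmn} states that
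\begin{equation}\label{classical}
\ind(f)\ge\ind_1(f)+\cdots+\ind_r(f),
\end{equation}
with equality if and only if $\ind_{r+1}(f)=0$.

For discrete valuations, this theorem underlies much later work on discriminants and integral bases; see \cite{bns,bases,pw}. For general valuations, the part of the theory that concerns factorization is available too, through the key polynomials of S. MacLane and M. Vaqui\'e \cite{vaq,six}. Less is known about the index. Dedekind's criterion holds over any valuation ring \cite{ersh,kk}, and K. Okutsu's theory \cite{ok} has been extended to irreducible polynomials over henselian fields \cite{frames}. We know of no version of (\ref{classical}) for general valuations. There are three obstacles: the integral closure need not be finitely generated, there are no lattice points to count, and in the presence of defect the usual polygons may repeat forever without separating the factors of $f$.

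In this paper we remove the hypotheses on the base field. Let $\oo$ be any valuation ring, $K$ its field of fractions, $f\in\oo[x]$ monic and squarefree of degree $n$, and $\oo_L$ the integral closure of $\oo$ in $L=K[x]/(f)=K[\theta]$. We may assume that $\oo$ is henselian (Proposition \ref{hensel}). Indices are measured by cuts in the value group, and the types at which the usual process stalls receive a representative of higher degree and a correction term. We construct rings
$$
\oo[\theta]=\oo_0\subseteq\oo_1\subseteq\cdots\subseteq\oo_L
$$
such that $\oo[\theta]$ has index exactly $\ind_1(f)+\cdots+\ind_r(f)$ in $\oo_r$, and $\oo_r=\oo_L$ if and only if $\ind_{r+1}(f)=0$ (Theorem \ref{thindex}). With suitable representatives this happens for $r=\lceil\log_2n\rceil$. Without defect it happens for $r=\lfloor\log_2n\rfloor$, which is optimal for every $n$.

We also strengthen the conclusion. The index is the sum of the elementary divisors of $\oo_L/\oo[\theta]$, and Theorem \ref{thdivisors} gives an inequality like (\ref{classical}) for each of them. Equality holds in all these inequalities if and only if $\ind_{r+1}(f)=0$. For discrete valuations, the elementary divisors can be computed by H.~D. Stainsby's MaxMin algorithm \cite{st}. Our formula is a direct recursion on the polygons. It extends the rule by which the characteristic sequences of rings of integer-valued polynomials are merged \cite{bc,john}.

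In section 1 we describe types as balls in the algebraic closure. This point of view comes from minimal pairs \cite{apz} and from J. R\"uth's diskoids \cite{ruth}; the representatives of limit types play the role of Vaqui\'e's limit key polynomials. In section 2 we prove the Theorems of the polygon and of the residual polynomial, which are known in other language \cite{vaq,six}, and we bound the number of orders. Section 3 contains the Theorem of the index, and section 4 the elementary divisors. The proofs do not use the $p$-adic theorem.

Examples mark the limits of these results. In rank two, equality in (\ref{classical}) no longer forces $\ind_{r+1}(f)=0$, so the criterion has to be stated for the rings or for their elementary divisors. With defect, $\oo_L/\oo[\theta]$ need not be the direct sum that its elementary divisors suggest. We make no algorithmic claim: over a general valued field, good representatives are only shown to exist.

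\tableofcontents

\section{Types over a henselian field}
Except in section \ref{secnonh}, $(K,v)$ is a henselian field with a nontrivial valuation of any rank. We denote by $\oo$ the valuation ring and by $\Gamma$ the value group. The unique extension of $v$ to an algebraic closure $\kb$ is also denoted by $v$; its value group is $\gq=\Gamma\otimes\Q$. For $\alpha\in\kb$ we put $\Gamma_\alpha=v(K(\alpha)^*)$. Roots are counted with multiplicity.

\subsection{Cuts and indices}
A \emph{cut} is a nonempty initial segment of $\gq$. Cuts are totally ordered by inclusion, and they form a commutative monoid under elementwise addition. We identify $\ga\in\gq$ with the cut $\{\ga'\le\ga\}$, and we write $\ga^-$ for $\{\ga'<\ga\}$. The supremum of a nonempty family of cuts is its union. Thus, the supremum of a subset of $\gq$ belongs to $\gq$ only if it is attained. Addition commutes with suprema, but it is not cancellative. For a cut $X$ and a group $\Gamma\subseteq\Delta\subseteq\gq$, we put
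$$
\lfloor X\rfloor_\Delta:=\sup\{\ga\in\Delta\mid\ga\le X\}.
$$
Clearly, $\lfloor X+\ga\rfloor_\Delta=\lfloor X\rfloor_\Delta+\ga$ for $\ga\in\Delta$.

\begin{definition}
Let $V$ be a $K$-vector space of dimension $n$, let $P_0$ be the $\oo$-span of a basis, and let $P$ be an $\oo$-submodule that spans $V$. We define the cut
$$
(P:P_0):=\sup\{-v(\det(b_1,\dots,b_n))\mid b_1,\dots,b_n\in P\text{ a basis of }V\},
$$
where determinants are taken in a basis of $P_0$.
\end{definition}

If $P_1$ is the span of another basis, then $(P:P_1)=(P:P_0)+(P_0:P_1)$. If $u$ is an automorphism of $V$, then $(uP:P_0)=(P:P_0)-v(\det u)$. The index of the union of a chain is the supremum of the indices. By Laplace expansion, the index is additive on direct sums.

Let $K[x]_n$ and $\oo[x]_n$ be the modules of polynomials of degree less than $n$. For a monic $g\in\oo[x]$ of degree $n$, we identify them with $K[x]/(g)$ and $\oo[x]/(g)$. The \emph{index} of a submodule of $K[x]_n$ means its index with respect to $\oo[x]_n$. If $g$ is squarefree, $\ind(g)$ is the index of the integral closure of $\oo$ in $K[x]/(g)$. For pairwise coprime monic $g_i\in\oo[x]$, the determinant of the Chinese remainder map gives
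\begin{equation}\label{crt}
\Big(\prod_i\oo[x]/(g_i):\oo[x]/(\textstyle\prod_ig_i)\Big)=\displaystyle\sum_{i<k}v(\res(g_i,g_k)).
\end{equation}

\begin{lemma}\label{ideal}
Let $\phi\in\oo[x]$ be monic and irreducible of degree $m$, with a root $\alpha$. For $y\in\gq$, the module $J(y)=\{a\in K[x]_m\mid v(a(\alpha))+y\ge0\}$ has index $\ind(\phi)+m\lfloor y\rfloor_{\Gamma_\alpha}$.
\end{lemma}

\begin{proof}
The module $J(0)$ is the integral closure of $\oo$ in $K(\alpha)$. If $y\in\Gamma_\alpha$, then $J(y)=cJ(0)$ for an element $c\in K(\alpha)$ of value $-y$, and the norm of $c$ has value $-my$. In general, $J(y)$ is the union of the $J(y')$ with $y'\in\Gamma_\alpha$, $y'\le y$.
\end{proof}

\subsection{Balls and key polynomials}
For $a\in\kb$ and $\delta\in\gq$, let $\mu_{a,\delta}$ be the Gauss valuation of $\kb[x]$ in the variable $(x-a)/c$, where $v(c)=\delta$. Thus,
$$
\mu_{a,\delta}\Big(u\prod_j(x-b_j)\Big)=v(u)+\sum_j\min\{\delta,v(a-b_j)\}.
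$$
Scale a nonzero polynomial to have value zero, and reduce it. The degree of the reduction is the number of roots with $v(b_j-a)\ge\delta$, and its order at zero is the number of roots with $v(b_j-a)>\delta$.

For $z,a\in\kb$, let $\rho(z,a)$ be the maximum of $v(z-a')$ over the $K$-conjugates $a'$ of $a$. This function is symmetric, and $\rho(z,a)\ge\min\{\rho(z,b),\rho(b,a)\}$. The \emph{closed} and \emph{open balls} of radius $\delta$ are
$$
B(a,\delta)=\{z\mid\rho(z,a)\ge\delta\},\qquad B^\circ(a,\delta)=\{z\mid\rho(z,a)>\delta\}.
$$
Every point of a ball is a centre. Since $\rho(\cdot,a)$ takes every value in $\gq$, a ball determines its radius. If $B$ is either of these two balls, we denote by $\mu_B$ the restriction of $\mu_{a,\delta}$ to $K[x]$. It does not depend on the centre, and $B'\subseteq B$ implies $\mu_{B'}\ge\mu_B$.

For a nonzero $g\in K[x]$, let $g_B\in K[x]$ be the monic factor whose roots are the roots of $g$ in $B$, and let $n_B(g)=\deg g_B$.

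\begin{lemma}\label{balls}
Let $B$ be a ball with centre $a$ and radius $\delta$, and let $g,g_i\in K[x]$ be nonzero.
\begin{enumerate}
\item For $z\in B$ we have $v(g(z))\ge\mu_B(g)$. Equality holds if $n_B(g)=0$, and only in that case if $B$ is open.
\item The ratio $\mu_B(g)/\deg g$ is the same for all nonconstant $g$ with $g=g_B$.
\item Let $\phi$ be the minimal polynomial of $a$. The closed balls with centre $a$ are the sets $\{z\mid v(\phi(z))\ge\ga\}$, $\ga\in\gq$, and the valuation of this ball takes the value $\ga$ on $\phi$. The same holds for open balls, with a strict inequality.
\item If the numbers $n_B(g_i)$ are pairwise different, then $\mu_B(\sum g_i)=\min\mu_B(g_i)$. Among the $g_i$ that attain this minimum, $n_B(\sum g_i)$ is the greatest $n_B(g_i)$ if $B$ is closed, and the least if $B$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from the formula for $\mu_{z,\delta}$. In item 2 we may suppose that $g$ is irreducible, with a root $b$ such that $v(b-a)\ge\delta$. Let $\sigma$ run over the automorphisms of a finite normal extension containing $a$ and $b$. The ratio is the mean of $\min\{\delta,v(a-\sigma b)\}=\min\{\delta,v(a-\sigma a)\}$, which does not depend on $b$.

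If $\rho(z,a)=\delta'<\infty$, then $\phi$ has no root in $B^\circ(z,\delta')$, so that $v(\phi(z))=\mu_{z,\delta'}(\phi)=\mu_{a,\delta'}(\phi)$. The map $\delta'\mapsto\mu_{a,\delta'}(\phi)$ is a piecewise linear increasing bijection of $\gq$. This proves item 3.

Finally, $B$ is a disjoint union of finitely many conjugate discs, and a polynomial over $K$ has equally many roots in each of them. Hence the reductions of the $g_i$ of least value have pairwise different degrees if $B$ is closed, and pairwise different orders at zero if $B$ is open. Item 4 follows.
\end{proof}

A \emph{key polynomial} of a nonempty subset of $\kb$ is a monic polynomial of $K[x]$, of least degree among those having a root in the subset. It is irreducible, and its degree is called the \emph{degree} of the subset.

\begin{lemma}\label{key}
Let $\phi$ be a key polynomial of a ball $B$, of degree $m$ and with a root $\alpha$. Let $g=\sum a_i\phi^i\ne0$, with $\deg a_i<m$. Then
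$$
\mu_B(g)=\min_i\{v(a_i(\alpha))+i\mu_B(\phi)\},
$$
and $n_B(g)=mi$, where $i$ is the greatest index attaining the minimum if $B$ is closed, and the least if $B$ is open.
\end{lemma}

\begin{proof}
For $a_i\ne0$ we have $n_B(a_i\phi^i)=mi$. Apply items 1 and 4 of Lemma \ref{balls}.
\end{proof}

\begin{corollary}\label{ballindex}
Suppose moreover that $\phi\in\oo[x]$, and let $E\ge1$. The module $\{g\in K[x]_{Em}\mid\mu_B(g)\ge0\}$ has index
$$
E\ind(\phi)+m\sum_{0\le j<E}\lfloor j\mu_B(\phi)\rfloor_{\Gamma_\alpha}.
$$
\end{corollary}

\begin{proof}
The module is $\bigoplus_jJ(j\mu_B(\phi))\phi^j$, while $\oo[x]_{Em}=\bigoplus_j\oo[x]_m\phi^j$. Apply Lemma \ref{ideal}.
\end{proof}

\subsection{Types and their representatives}
From now on we fix a monic squarefree polynomial $f\in\oo[x]$ of degree $n\ge1$. It need not be separable.

Let $\ty$ be an open ball of degree $m_\ty$, and let $Q$ be a key polynomial of $\ty$, with a root $\beta$. By Lemma \ref{balls}, the data
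$$
\ga_\ty:=\mu_\ty(Q),\qquad\Gamma_\ty:=\Gamma_\beta=\{\mu_\ty(a)\mid0\ne a\in K[x]_{m_\ty}\}
$$
do not depend on $Q$.

\begin{definition}
A \emph{type} is an open ball $\ty$ of nonnegative radius that contains a root of $f$ and satisfies $\ga_\ty\in\Gamma_\ty$.
\end{definition}

All points of a type are integral over $\oo$. The cut $\ind(Q)$ does not depend on $Q$ either, being the index of $\{a\in K[x]_{m_\ty}\mid\mu_\ty(a)\ge0\}$.

Let $\phi$ be the minimal polynomial of a point $\alpha\in\ty$. The \emph{$\phi$-branches} of $\ty$ are the balls $\ty'=B^\circ(z,\rho(z,\alpha))\subseteq\ty$, where $z$ is a root of $f_\ty$ with $\phi(z)\ne0$. Two of them are equal or disjoint. The closed ball with centre $\alpha$ and the same radius contains $\ty'$ and has the same valuation. On $\ty'$, the polynomial $\phi$ has the constant value
$$
\mu_{\ty'}(\phi)=\mu_\ty(\phi)+\la(\ty'),\qquad\la(\ty')>0.
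$$
We call $\la(\ty')$ the \emph{slope} of the branch.

\begin{definition}\label{deflimit}
We say that $\ty$ is a \emph{limit type} if, for every key polynomial $Q$ of $\ty$, all roots of $f_\ty$ lie in a single $Q$-branch $\ty_Q$, and this branch has degree $m_\ty$. In this case we put
$$
\ty^*:=\bigcap_Q\ty_Q,\qquad\la_Q:=\la(\ty_Q),\qquad\Lambda_\ty:=\sup_Q\la_Q.
$$
Otherwise $\ty$ is \emph{ordinary}, and we put $\ty^*:=\ty$, $\Lambda_\ty:=0$. A \emph{representative} of $\ty$ is a key polynomial of $\ty^*$. We write its degree as $d_\ty m_\ty$.
\end{definition}

The number $d_\ty$ is an integer by Lemma \ref{key}. For a limit type $d_\ty\ge2$, because no root of $Q$ lies in $\ty_Q$. In all cases $\ty^*$ contains the roots of $f_\ty$.

\begin{lemma}\label{branch}
Let $\phi$ be a representative of $\ty$, with a root $\alpha$, and let $\ty'$ be a $\phi$-branch of radius $\delta'$. Then $B(\alpha,\delta')\subseteq\ty^*$, and $\phi$ is a key polynomial of $B(\alpha,\delta')$. Moreover, $\deg\phi$ divides $m_{\ty'}$, and $\ty'$ is a type.
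\end{lemma}

\begin{proof}
The set $\ty^*$ is an intersection of balls with centre $\alpha$, and it contains a point $z$ with $\rho(z,\alpha)=\delta'$. This proves the first assertion. Let $Q'$ be a key polynomial of $\ty'$, with a root $\beta'$. By Lemma \ref{key}, $\deg Q'=E\deg\phi$ for an integer $E$. By Lemma \ref{balls}, $\mu_{\ty'}(Q')=E\mu_{\ty'}(\phi)=Ev(\phi(\beta'))\in\Gamma_{\ty'}$.
\end{proof}

\begin{lemma}\label{limit}
Let $\ty$ be a limit type, $m=m_\ty$, $d=d_\ty$, and let $\phi$ be a representative, with a root $\alpha$.
\begin{enumerate}
\item $\Gamma_\alpha=\Gamma_\ty$. The slopes $\la_Q$ belong to $\Gamma_\ty$, and none of them is maximal.
\item If $g\in K[x]$ is monic of degree $im$, with $0\le i<d$, then $v(g(z))\le i(\ga_\ty+\Lambda_\ty)$ for all $z\in\ty^*$.
\item $\ind(\phi)=d\ind(Q)+m\binom d2(\ga_\ty+\Lambda_\ty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The balls $\ty_Q$ form a chain, since they all contain $\alpha$. The valuation $\mu_Q$ of $\ty_Q$ is also that of a closed ball with key polynomial $Q$, and $\mu_Q(Q)=\ga_\ty+\la_Q$. A nonzero $g\in K[x]_{dm}$ has no root in $\ty^*$, so it has no root in some $\ty_Q$. Therefore,
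\begin{equation}\label{stable}
v(g(z))=\max_Q\mu_Q(g),\qquad z\in\ty^*.
\end{equation}
This value is also $v(g(\beta))$ for a point $\beta$ of degree $m$ in that $\ty_Q$, so it lies in $\Gamma_\ty$. Hence $\Gamma_\alpha\subseteq\Gamma_\ty$ and $\la_Q\in\Gamma_\ty$. The reverse inclusion holds because $v(a(\alpha))=\mu_\ty(a)$ for $\deg a<m$. If $Q'$ is a key polynomial of $\ty_Q$, then $v(Q'(\alpha))>\mu_Q(Q')=\mu_Q(Q)$, so that $\la_{Q'}>\la_Q$. This proves item 1.

In item 2, the $Q$-adic development of $g$ has leading term $Q^i$. Hence $\mu_Q(g)\le i(\ga_\ty+\la_Q)$ by Lemma \ref{key}, and we apply (\ref{stable}).

By (\ref{stable}), the valuation ring of $K(\alpha)$ is the union of the chain of modules $\{g\in K[x]_{dm}\mid\mu_Q(g)\ge0\}$. Their indices are $d\ind(Q)+m\binom d2(\ga_\ty+\la_Q)$, by Corollary \ref{ballindex}. This proves item 3.
\end{proof}

Note that $\Gamma_\alpha=\Gamma_\ty$ and item 3 hold trivially for ordinary types. For every type, $\mu_\ty(\phi)=d_\ty\ga_\ty\in\Gamma_\ty$.

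\section{Dissections}
In sections \ref{secpol} and \ref{secres} we fix a type $\ty$ and a representative $\phi$, of degree $M$ and with a root $\alpha$. We put $\ga=\mu_\ty(\phi)$. A \emph{branch} means a $\phi$-branch.

\subsection{Theorem of the polygon}\label{secpol}
We have a factorization
\begin{equation}\label{factors}
f_\ty=F_1\cdots F_s,\qquad\deg F_i=E_iM.
\end{equation}
Here the $F_i$ are the polynomials $f_{\ty'}$ of the branches, ordered by their slopes $\la_1\le\la_2\le\cdots$, followed by $F_s=\phi$ if $\phi$ divides $f$. In that case we put $\la_s=\infty$, and we agree that $0\cdot\infty=0$. The $E_i$ are integers, by Lemmas \ref{key} and \ref{branch}. We call $\ell_\ty:=\sum E_i=\deg f_\ty/M$ the \emph{length} of $\ty$.

\begin{definition}
Let $f=\sum a_i\phi^i$, with $\deg a_i<M$. The polygon $N_\ty(f)$ is the part over $[0,\ell_\ty]$ of the lower convex hull of the points $(i,v(a_i(\alpha))+i\ga)$. If $\phi$ divides $f$, it starts with a side of slope $-\infty$ and length one.
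\end{definition}

If $\ty$ is ordinary, the ordinates are $\mu_\ty(a_i\phi^i)$, and Lemma \ref{key} shows that $N_\ty(f)$ is the part of negative slope.

\begin{theorem}[Theorem of the polygon]\label{polygon}
With the above notation:
\begin{enumerate}
\item $N_\ty(f)$ is obtained by joining segments of length $E_i$ and slope $-\la_i$.
\item If $F$ is a monic factor of $F_i$ and $\la_i<\infty$, then $E=\deg F/M$ is an integer and $E\la_i\in\Gamma_\ty$.
\item If $i<k$ and $z$ is a root of $F_k$, then $v(F_i(z))=E_i(\ga+\la_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $f_\ty=\phi$ is clear. Otherwise, for $\la\ge\la_1$ the ball $B_\la=\{z\mid v(\phi(z))\ge\ga+\la\}$ has key polynomial $\phi$, by Lemma \ref{branch}. By Lemma \ref{key}, the last abscissa at which a supporting line of slope $-\la$ touches the convex hull is $n_{B_\la}(f)/M=\sum_{\la_i\ge\la}E_i$. This proves item 1.

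The same lemma shows that $E$ is an integer. Computing $v(\res(F,\phi))$ in two ways, we get $E(\ga+\la_i)=v(F(\alpha))\in\Gamma_\ty$. This proves item 2.

In item 3, the point $z$ lies in $B_{\la_i}$ but not in the branch of $F_i$. So $F_i$ has no root in the open ball of the same radius with centre $z$. By items 1 and 2 of Lemma \ref{balls}, $v(F_i(z))=\mu_{B_{\la_i}}(F_i)=E_i(\ga+\la_i)$.
\end{proof}

\subsection{Theorem of the residual polynomial}\label{secres}
The branches can be found without knowing the roots of $f$. Let $-\la$ be a finite slope of $N_\ty(f)$, let $e$ be the order of $\la$ modulo $\Gamma_\ty$, and choose $b\in K(\alpha)$ with $v(b)=e(\ga+\la)$. Let $\F_\alpha$ be the residue field of $K(\alpha)$. For a nonzero $g=\sum a_i\phi^i$ with $\deg a_i<M$, let $i_0$ be the least index that minimizes $v(a_i(\alpha))+i(\ga+\la)$, and put
$$
R_\la(g)(y):=\sum_{j\ge0}\overline{a_{i_0+je}(\alpha)\,b^j/a_{i_0}(\alpha)}\;y^j\in\F_\alpha[y].
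$$

\begin{theorem}[Theorem of the residual polynomial]
The branches $\ty'$ of slope $\la$ are in bijection with the monic irreducible factors $\psi$ of $R_\la(f)$, in such a way that $m_{\ty'}=Me\deg\psi$ and $\deg f_{\ty'}=m_{\ty'}\ord_\psi R_\la(f)$.
\end{theorem}

\begin{proof}
Let $\delta$ be the radius of $B_\la$. We take residues for $\mu_{\alpha,\delta}$; they are rational functions of the residue $X$ of $(x-\alpha)/c$, where $v(c)=\delta$. A nonzero $a\in K[x]_M$ has no root in $B_\la$, so $a/a(\alpha)$ has residue $1$. The residue $Y$ of $\phi^e/b$ is a nonconstant polynomial in $X$, and the residue of $g/(a_{i_0}(\alpha)\phi^{i_0})$ is $R_\la(g)(Y)$.

Take $z$ with $v(z-\alpha)\ge\delta$ and $v(\phi(z))=\ga+\la$, and put $B=B^\circ(z,\delta)$. Let $\psi$ be the minimal polynomial over $\F_\alpha$ of the residue of $\phi(z)^e/b$. Every monic irreducible $\psi\ne y$ arises in this way, because $Y$ is nonconstant. The order of $R_\la(g)(Y)$ at the point determined by $z$ counts the roots $z'$ of $g$ with $v(z'-z)>\delta$. Hence $n_B(g)=\kappa\ord_\psi R_\la(g)$, with $\kappa>0$ independent of $g$.

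If $\psi$ divides $R_\la(g)$, then $\deg g\ge Me\deg\psi$. By lifting the coefficients of $\psi$ we find a monic $g$ of exactly this degree, with $R_\la(g)$ proportional to $\psi$. This $g$ is a key polynomial of $B$, so $\kappa=\deg g$. It also shows that $B$ and $\psi$ determine each other. Now take $g=f$.
\end{proof}

\subsection{Types of order $r$}
The \emph{types of order zero} are the balls $B^\circ(z,0)$ with $f(z)=0$. They correspond to the irreducible factors of the reduction of $f$, and their valuation is the Gauss valuation. We choose a representative for each type of order $r$; the resulting branches are the \emph{types of order $r+1$}. We denote by $\ty_r(f)$ the set of types of order $r$. It depends on the choices. By (\ref{factors}),
\begin{equation}\label{levelr}
f=\prod_{\ty\in\ty_r(f)}f_\ty\prod_{\phi\in\Phi_r}\phi,
\end{equation}
where $\Phi_r$ is the set of chosen representatives of types of order less than $r$ that divide $f$.

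We say that $f$ is \emph{defectless} if, for each root $z$, the degree $[K(z):K]$ is the product of the ramification index and the residual degree. This holds in residual characteristic zero, and for separable $f$ when $\Gamma\simeq\Z$. The next lemma is a form of a known fact \cite{ak}.

\begin{lemma}\label{defectless}
If $f$ is defectless, all types are ordinary.
\end{lemma}

\begin{proof}
Let $\ty$ be a limit type and $z$ a root of $f_\ty$. The defectless extension $K(z)$ has an orthogonal basis, that is, one with $v(\sum c_ib_i)=\min v(c_ib_i)$ for all $c_i\in K$. A basis stays orthogonal if $b_j$ is replaced by a nonzero vector $\sum c_ib_i$ for which $j$ attains the minimum. By successive exchanges, every subspace is spanned by part of an orthogonal basis. It follows that $v$ attains a maximum on every coset of a subspace. In particular, $v(g(z))$ attains a maximum for $g$ monic of degree $m_\ty$. But by Lemma \ref{limit} the supremum is $\ga_\ty+\Lambda_\ty$, which is not attained.
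\end{proof}

\begin{proposition}\label{halving}
The representatives can be chosen so that all types of order $\lceil\log_2n\rceil$ are ordinary of length one. If $f$ is defectless, the same holds in order $\lfloor\log_2n\rfloor$.
\end{proposition}

\begin{proof}
Let $\phi$ be a representative of a type $\ty$. Call a $\phi$-branch \emph{heavy} if it has degree $\deg\phi$ and contains more than half of the roots of $f_\ty$. If some representative has no heavy branch, we choose it. Otherwise, we choose one whose heavy branch $\ty'$ contains the least number of roots.

In the latter case, $\ty'$ is a limit type. Indeed, a key polynomial $Q$ of $\ty'$ is a representative of $\ty$, so $\ty$ has a heavy $Q$-branch $\ty''$. It shares a root with $\ty'$. Since the roots of $Q$ lie in $\ty'$, we have $\ty''\subseteq\ty'$, and $\ty''$ is a $Q$-branch of $\ty'$. By minimality it contains all roots of $f_{\ty'}$, as required.

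Thus, every branch of the chosen $\phi$ either contains at most half of the roots, or has representatives of degree at least $2\deg\phi$. Its length is at most $\ell_\ty/2$. So the types of order $r$ have length at most $n/2^r$. With Lemma \ref{defectless}, this proves the second assertion. It also proves the first one if $n$ is not a power of two, for then there are no types of that order.

Finally, let $n=2^r$, and suppose that a chain $\ty_0\supseteq\cdots\supseteq\ty_r$ of types of successive orders ends in a limit type. Then $\ty_i$ has length exactly $2^{r-i}$, and in particular $\ty_0$ is ordinary. Let $\ty_i$ be the first limit type in the chain. From
$$
\deg f_{\ty_i}/m_{\ty_i}\ge2\ell_{\ty_i}=\deg f_{\ty_{i-1}}/m_{\ty_{i-1}}
$$
we see that $\ty_i$ is heavy and contains all roots of $f_{\ty_{i-1}}$. By our choice, every representative of $\ty_{i-1}$ has such a branch. So $\ty_{i-1}$ is a limit type, a contradiction.
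\end{proof}

\section{Indices of higher order}
Let $L=K[x]/(f)$, let $\theta$ be the class of $x$, and let $\oo_L$ be the integral closure of $\oo$ in $L$.

\subsection{Index of a polygon and Theorem of the index}
\begin{definition}\label{defindex}
Let $\ty$ be a type of length $\ell$, with representative $\phi$. For $0\le j<\ell$, let $y_j$ be the height of $N_\ty(f)$ at the abscissa $\ell-j$, measured from its last vertex. We define
$$
\ind_\ty(f):=\deg\phi\sum_{0\le j<\ell}\lfloor y_j\rfloor_{\Gamma_\ty}+\ell\,m_\ty\binom{d_\ty}2\Lambda_\ty,\qquad
\ind_r(f):=\sum_{\ty\in\ty_{r-1}(f)}\ind_\ty(f).
$$
\end{definition}

The second summand of $\ind_\ty(f)$ vanishes for ordinary types.

\begin{remark}
Over a $p$-adic field these are the indices of \cite{gmn}. There are no limit types. Take a type of order $r-1$ in the sense of that paper, put $e=e_1\cdots e_{r-1}$, and let $\ty$ be the set of roots of the polynomials of that type. By induction, Lemmas \ref{balls} and \ref{key} and \cite[Props.~2.7, 2.9]{gmn} show that $\ty$ is an open ball with $\mu_\ty=v_r/e$. We have $m_\ty=ef_0\cdots f_{r-1}$ and $\Gamma_\ty=\frac1e\Z$, and $N_\ty(f)$ is $N_r^-(f)$ with the ordinates divided by $e$. Hence $\ind_\ty(f)=f_0\cdots f_{r-1}\sum_j\lfloor ey_j\rfloor$, which is the weighted count of lattice points used there. The complete types, which are not extended in \cite{gmn}, contribute zero.
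\end{remark}

\begin{definition}
For a type $\ty$, let $\oo_\ty\subseteq K[x]/(f_\ty)$ be the set of classes of the polynomials $g$ with $\deg g<\deg f_\ty$ and $\mu_\ty(g)\ge0$. For $\phi\in\Phi_r$, let $\oo_\phi$ be the valuation ring of $K[x]/(\phi)$. Using (\ref{levelr}), we define
$$
\oo_r:=\prod_{\ty\in\ty_r(f)}\oo_\ty\times\prod_{\phi\in\Phi_r}\oo_\phi\subseteq L.
$$
\end{definition}

\begin{theorem}[Theorem of the index]\label{thindex}
Let $(K,v)$ be a henselian field, and let $f\in\oo[x]$ be monic and squarefree of degree $n$. For any choice of representatives, the $\oo_r$ form a chain of rings $\oo[\theta]=\oo_0\subseteq\oo_1\subseteq\cdots\subseteq\oo_L$, and for all $r\ge0$:
\begin{enumerate}
\item $\ind(f)\ge(\oo_r:\oo[\theta])=\ind_1(f)+\cdots+\ind_r(f)$.
\item $\oo_r=\oo_L$ if and only if $\ind_{r+1}(f)=0$.
\end{enumerate}
Moreover, the representatives can be chosen so that $\oo_r=\oo_L$, and hence
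$$
\ind(f)=\ind_1(f)+\cdots+\ind_r(f),
$$
for $r=\lceil\log_2n\rceil$. If $f$ is defectless, we may take $r=\lfloor\log_2n\rfloor$.
\end{theorem}

\begin{corollary}\label{numerical}
Suppose that $\ind(f)+\ga\ne\ind(f)$ for all $\ga>0$. This holds if $v$ has rank one and $f$ is separable, or if $\oo_L$ is a finite $\oo$-module. Then equality holds in {\rm(\ref{classical})} if and only if $\ind_{r+1}(f)=0$.
\end{corollary}

\begin{proof}
If $\ind_{r+1}(f)=0$, we apply item 2. If equality holds, item 1 in order $r+1$ gives $\ind(f)\ge\ind(f)+\ind_{r+1}(f)$, so that $\ind_{r+1}(f)=0$. For separable $f$, the cut $\ind(f)$ is bounded by $\frac12v(\operatorname{disc}f)$, which gives the hypothesis in rank one. If $\oo_L$ is finite, then $\ind(f)\in\Gamma$.
\end{proof}

\subsection{Examples}\label{examples}
\subsubsection*{Limit types are needed}
Let $K$ be the perfect hull of $\F_p((\pi))$, with $v(\pi)=1$. Let $\alpha$ be a root of $\phi=x^p-\pi^{p-1}x-\pi^{p-1}$, and put $c_k=\sum_{i=1}^k\pi^{1-1/p^i}$. We have
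$$
\phi(\alpha+z)=z^p-\pi^{p-1}z,\qquad\phi(c_k)=-\pi^{p-1/p^k},
$$
so that $v(\alpha-c_k)=1-1/p^{k+1}$. The exponents in an element $c\in K$ have bounded denominators; hence $v(\alpha-c)<1$ for all $c\in K$.

Take $f=\phi(\phi-\pi^N)$, with $N\ge p$. All its roots lie in $B(\alpha,1)$. So the only type $\ty$ of order zero is a limit type, with $m_\ty=1$, $\Lambda_\ty=1^-$ and $\ty^*=B(\alpha,1)$. The degree of $\ty^*$ divides $p$ by Lemma \ref{key}; hence $d_\ty=p$ and $\phi$ is a representative. The polygon has length two and $y_1=N$. The only type of order one is ordinary of length one, and
$$
\ind(f)=\ind_1(f)=\big(pN+p(p-1)\big)^-.
$$
Had we used only key polynomials of the successive types, as in the $p$-adic theory, all of them would be linear. All polygons would be one-sided of length $2p$, and the slopes of the branches up to any order would add up to less than $1$. The sum of the indices would stay below $\binom{2p}2$, however large $N$ is.

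\subsubsection*{The hypothesis of Corollary \ref{numerical} is needed}
Let $K=k((s))((\pi))$, with $v(\pi)=(1,0)$ and $v(s)=(0,1)$ in $\Z^2$, ordered lexicographically. Take $f=(x^2-\pi)(x^2-\pi-\pi s)$ and the representatives $x$, $x^2-\pi$. The first polygon has $y_j=(j/2,0)$ for $0\le j<4$, and the second has $y_1=(0,1)$. With $\Omega=\sup_{j\in\Z}(0,j)$, we get
$$
\ind_1(f)=(2,0)+\Omega,\qquad\ind_2(f)=(0,2),\qquad\ind_3(f)=0.
$$
Thus $\ind(f)=\ind_1(f)$, although $\ind_2(f)\ne0$.

\subsubsection*{The number of orders}
Let $K=\Q_2$ and $f=\prod_{0\le a<n}(x-2a)$, with $n\ge2$. A representative $x-c$ of a type $B^\circ(c,r)$ has the branch $B^\circ(c+2^{r+1},r+1)$, if this ball contains a root. So, for any choices and any $r<\lfloor\log_2n\rfloor$, some type of order $r$ contains all roots in an even class modulo $2^{r+1}$. There are at least two of them, and the slopes are positive integers, so $\ind_{r+1}(f)\ne0$. Hence the bound $\lfloor\log_2n\rfloor$ is optimal.

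If $\Gamma$ is not cyclic, a bad choice of representatives may never finish. There are elements with $0<v(a_1)<v(a_2)<\cdots<v(c)<\infty$. For $f=x(x-c)$ and the representatives $x-a_r$, all $\ind_r(f)$ are positive.

\subsection{Proof of the Theorem of the index}
For a type $\ty$ and $g\in K[x]$, let $w_\ty(g)$ be the $\mu_\ty$-value of the remainder of $g$ modulo $f_\ty$. Thus, $\oo_\ty$ is defined by $w_\ty\ge0$.

\begin{lemma}\label{remainder}
Let $g,h\in K[x]$ be nonzero.
\begin{enumerate}
\item $w_\ty(g)\ge\mu_\ty(g)$, with equality if $n_\ty(g)<\deg f_\ty$.
\item $w_\ty(hg)\ge\mu_\ty(h)+w_\ty(g)$, with equality if $n_\ty(h)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=qf_\ty+g_0$, with $\deg g_0<\deg f_\ty$. Item 1 is clear if $q=0$ or $g_0=0$. Otherwise $n_\ty(g_0)<\deg f_\ty\le n_\ty(qf_\ty)$, and we apply item 4 of Lemma \ref{balls}. Item 2 follows from item 1 applied to $hg_0$.
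\end{proof}

Hence $\oo_\ty$ is the image of the ring $\{g\in K[x]\mid\mu_\ty(g)\ge0\}$. It is integral over $\oo$, by item 1 of Lemma \ref{balls}. Since $\mu_{\ty'}\ge\mu_\ty$ for every branch $\ty'$, the $\oo_r$ form a chain of subrings of $\oo_L$. In order zero $\oo_\ty=\oo[x]/(f_\ty)$, and the resultants of the $f_\ty$ are units, so $\oo_0=\oo[\theta]$.

Let $\oo'_\ty\subseteq K[x]/(f_\ty)$ be the product of the rings $\oo_{\ty'}$ of the branches of $\ty$, and of $\oo_\phi$ if the representative $\phi$ divides $f$. We obtain $\oo_{r+1}$ from $\oo_r$ by replacing each $\oo_\ty$ with $\oo'_\ty$.

\begin{proposition}\label{step}
$(\oo'_\ty:\oo[x]/(f_\ty))=(\oo_\ty:\oo[x]/(f_\ty))+\ind_\ty(f)$.
\end{proposition}

\begin{proof}
We use the notation of (\ref{factors}), and write $\ell=\ell_\ty$, $m=m_\ty$, $d=d_\ty$. All floors are taken in $\Gamma_\ty$, which contains $\ga=\mu_\ty(\phi)$. By Corollary \ref{ballindex} and Lemma \ref{branch}, the factor of $\oo'_\ty$ that corresponds to $F_k$ has index
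$$
E_k\ind(\phi)+M\binom{E_k}2\ga+M\sum_{0\le j<E_k}\lfloor j\la_k\rfloor.
$$
This holds for $F_k=\phi$ too. By Theorem \ref{polygon}, $v(\res(F_i,F_k))=ME_iE_k(\ga+\la_i)$ for $i<k$. By (\ref{crt}), the index of $\oo'_\ty$ is therefore
$$
\ell\ind(\phi)+M\binom\ell2\ga+M\sum_k\sum_{0\le j<E_k}\Big(\sum_{i<k}E_i\la_i+\lfloor j\la_k\rfloor\Big).
$$
Again by Theorem \ref{polygon}, the elements $\sum_{i<k}E_i\la_i+j\la_k$ are the heights $y_0,\dots,y_{\ell-1}$, and $E_i\la_i\in\Gamma_\ty$ for $i<s$. So the last term is $M\sum_j\lfloor y_j\rfloor$.

We have $M=dm$, $\ga=d\ga_\ty$ and $\ell\binom d2+d^2\binom\ell2=\binom{d\ell}2$. By item 3 of Lemma \ref{limit}, the first two terms add up to
$$
d\ell\ind(Q)+m\binom{d\ell}2\ga_\ty+\ell m\binom d2\Lambda_\ty,
$$
where $Q$ is a key polynomial of $\ty$. By Corollary \ref{ballindex} for the ball $\ty$, the index of $\oo_\ty$ is $d\ell\ind(Q)+m\binom{d\ell}2\ga_\ty$. This proves the identity. No cut has been subtracted in the computation.
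\end{proof}

\begin{proposition}\label{maximal}
The ring $\oo_\ty$ is the integral closure of $\oo$ in $K[x]/(f_\ty)$ if and only if $\ind_\ty(f)=0$.
\end{proposition}

\begin{proof}
Recall that a nonzero $a\in K[x]_{m_\ty}$ has the constant value $\mu_\ty(a)$ on $\ty$, and that this value can be any element of $\Gamma_\ty$.

Let $\ty$ be a limit type, so that $\ind_\ty(f)\ge\Lambda_\ty>0$. Take a key polynomial $Q$, and $a\in K[x]_{m_\ty}$ with $\mu_\ty(aQ)=-\la_Q$. Then $aQ$ has value zero at all roots of $f_\ty$, and degree less than $2m_\ty\le\deg f_\ty$. So it is integral and does not belong to $\oo_\ty$.

Let $\ty$ be ordinary of length $\ell$, with $\ind_\ty(f)\ne0$. There is $\eta\in\Gamma_\ty$ with $0<\eta\le y_{\ell-1}$. The polynomial $g=F_1\cdots F_{s-1}\phi^{E_s-1}$ has degree $(\ell-1)M$ and $\mu_\ty(g)=(\ell-1)\ga$. It vanishes at the roots of $F_1,\dots,F_{s-1}$. At the roots of $F_s$ it has the value $\mu_\ty(g)+y_{\ell-1}$, by Theorem \ref{polygon}. If $a\in K[x]_M$ satisfies $\mu_\ty(ag)=-\eta$, then $ag$ is integral and does not belong to $\oo_\ty$.

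Finally, let $\ind_\ty(f)=0$, so that $\ty$ is ordinary. If $\ell=1$, then $f_\ty$ is a key polynomial of $\ty$, and $\oo_\ty$ is the valuation ring of $K[x]/(f_\ty)$. Let $\ell\ge2$. No positive element of $\Gamma_\ty$ is at most $y_{\ell-1}$. An irreducible factor of $F_1$ of degree $EM$, with $E<\ell$, would give $y_E=E\la_1\in\Gamma_\ty$. So $f_\ty$ is irreducible, and $y_j=j\la_1\notin\Gamma_\ty$ for $0<j<\ell$.

Let $z$ be a root of $f_\ty$, and let $g=\sum_{j<\ell}a_j\phi^j$, with $\deg a_j<M$, satisfy $v(g(z))\ge0$. The nonzero terms have pairwise different values $\mu_\ty(a_j\phi^j)+y_j$ at $z$, so these values are all nonnegative. The element $-\mu_\ty(a_j\phi^j)$ of $\Gamma_\ty$ is thus at most $y_j$, hence at most zero. So $g\in\oo_\ty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thindex}]
Let $P$ be the product of the rings $\oo[x]/(F)$, for the factors $F$ in (\ref{levelr}). By Proposition \ref{step}, $(\oo_{r+1}:P)=(\oo_r:P)+\ind_{r+1}(f)$. Adding $(P:\oo[\theta])$ to both sides, we get item 1 by induction. Item 2 follows from Proposition \ref{maximal}, since all $\ind_\ty(f)$ are nonnegative. The last assertions follow from Proposition \ref{halving}, because an ordinary type of length one has index zero.
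\end{proof}

\section{Elementary divisors}
\subsection{Theorem of the elementary divisors}
Let $\oo[\theta]\subseteq R\subseteq L$ be an $\oo$-module. Every finitely generated module $\oo[\theta]\subseteq P\subseteq R$ is free, and the Smith normal form gives
$$
P/\oo[\theta]\simeq\oo/c_0\oo\oplus\cdots\oplus\oo/c_{n-1}\oo,\qquad0\le v(c_0)\le\cdots\le v(c_{n-1}).
$$
The \emph{elementary divisors} of $R/\oo[\theta]$ are the cuts $\varepsilon_k(R):=\sup_Pv(c_k)$. The $v(c_k)$ increase with $P$, and the modules $P$ form a directed set. So the sum of the $\varepsilon_k(R)$ is $(R:\oo[\theta])$.

We consider finite sequences of cuts, indexed from zero. We denote by $A\vee A'$ the concatenation of two sequences, rearranged in nondecreasing order. For $M\ge1$ and $\la\in\gq$, we put
$$
S_{M,\la}(A):=\big(A_k+\lfloor k/M\rfloor\la\big)_k.
$$

\begin{definition}\label{defH}
Fix $r\ge0$. We attach to each type $\ty$ of order at most $r$ a sequence $H(\ty)$ with $\deg f_\ty$ terms. If $\ty$ has order $r$, all terms are zero.

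Otherwise, let $\phi$ be its representative, of degree $M$. Let $-\nu_1>\cdots>-\nu_h$ be the finite slopes of $N_\ty(f)$, and put $\nu_0=0$. Let $A^h$ consist of $M$ zeros if $\phi$ divides $f$, and be empty if it does not. For $i=h,\dots,1$, put
$$
A^{i-1}:=S_{M,\nu_i-\nu_{i-1}}\Big(A^i\vee\bigvee_{\la(\ty')=\nu_i}H(\ty')\Big),
$$
where $\ty'$ runs over the branches of slope $\nu_i$. Then $H(\ty)_k:=A^0_k+i_k\Lambda_\ty$, where $i_k$ is the remainder of $\lfloor k/m_\ty\rfloor$ modulo $d_\ty$. Finally,
$$
(H^r_0,\dots,H^r_{n-1}):=\bigvee_{\ty\in\ty_0(f)}H(\ty).
$$
\end{definition}

\begin{theorem}[Theorem of the elementary divisors]\label{thdivisors}
Let $(K,v)$ be a henselian field, and let $f\in\oo[x]$ be monic and squarefree of degree $n$. For any choice of representatives and all $r\ge0$:
\begin{enumerate}
\item $\varepsilon_k(\oo_L)\ge\varepsilon_k(\oo_r)=\lfloor H^r_k\rfloor_\Gamma$, for $0\le k<n$.
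\item Equality holds for all $k$ if and only if $\ind_{r+1}(f)=0$.
\item Suppose that all types of order less than $r$ are ordinary. Then $H_k^r\in\gq$, and there are monic $g_k\in\oo[x]$ of degree $k$ such that
$$
\oo_r=\bigoplus_k\mathfrak a_kg_k(\theta),\qquad\oo_r/\oo[\theta]\simeq\bigoplus_k\mathfrak a_k/\oo,
$$
where $\mathfrak a_k=\{c\in K\mid v(c)+H^r_k\ge0\}$.
\end{enumerate}
\end{theorem}

By Theorem \ref{thindex}, this gives the elementary divisors of $\oo_L/\oo[\theta]$ for every $f$, and its isomorphism class for every defectless $f$.

\subsection{Examples}
Let $K=\Q_p$ and $f=(x^2-p)(x^2-p-p^3)(x-p)(x-p-p^2)$. The representative $x$ has two branches, of slopes $1/2$ and $1$. We represent them by $x^2-p$ and $x-p$. Their polygons have the finite slopes $-2$ and $-1$, so for $r=2$ their sequences are $(0,0,2,2)$ and $(0,1)$. For the type of order zero, $A^1=(0,\frac32)$ and
$$
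A^0=S_{1,1/2}\big(0,0,0,\tfrac32,2,2\big)=\big(0,\tfrac12,1,3,4,\tfrac92\big).
$$
The Theorem of the index gives $\ind(f)=\ind_1(f)+\ind_2(f)=7+5$. Theorem \ref{thdivisors} gives the group: $\oo_L/\oo[\theta]\simeq\Z/p\oplus\Z/p^3\oplus(\Z/p^4)^2$.

Item 3 does not extend to limit types. Take $p=3$ and $f=\phi$ in the first example of section \ref{examples}. The elementary divisors of $\oo_L/\oo[\theta]$ are $0,1^-,2^-$. We claim that this module contains no copy of $\mathfrak a/\oo$, where $\mathfrak a=\{c\in K\mid v(c)>-2\}$.

Suppose that it does. For $1<v(c)<2$, write the image of $1/c$ as $G_c(\theta)/c$, with $\deg G_c\le2$. Then $G_c\in\oo[x]$ has nonzero reduction, $v(G_c(\theta))\ge v(c)$, and $G_{c'}\equiv G_c$ modulo $c$ if $v(c')\ge v(c)$. Every $z$ of degree at most two has $v(\theta-z)<1$, because $\ty^*$ has degree three. So $G_c$ has a unit leading coefficient and two roots $z$ with $v(\theta-z)>v(c)-1$. Its derivative then satisfies $v(G'_c(\theta))>v(c)-1$. Fixing $c$ and letting $v(c')$ tend to $2$, we get $v(G'_c(\theta))\ge1$. This is impossible, since $G'_c$ is linear with a unit leading coefficient.

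\subsection{Proof of the Theorem of the elementary divisors}
We fix $r$. The \emph{leaves} are the types of order $r$ and the sets of roots of the polynomials $\phi\in\Phi_r$. To the former we attach the functions $w_\ty$, and to the latter the functions $g\mapsto v(g(\alpha))$, where $\phi(\alpha)=0$.

Each ball $B$ considered below contains a root of $f$, and contains every leaf that it meets. Let $W_B$ be the minimum of the functions attached to the leaves in $B$. For nonzero $g\in K[x]$ put $e_B(g):=W_B(g)-\mu_B(g)$. By Lemmas \ref{balls} and \ref{remainder},
\begin{equation}\label{excess}
e_B(g)=e_B(g_B),\qquad e_B(g'g)\ge e_B(g)\ \text{ for }g'\ne0,
\end{equation}
and $e_B(g)=\infty$ if and only if $f_B$ divides $g$. We define a nondecreasing sequence of cuts $D(B)$ by
$$
D(B)_k:=\sup\{e_B(g)\mid n_B(g)\le k\},\qquad0\le k<\deg f_B.
$$

\begin{lemma}\label{merge}
Let $B$ be closed, and let $B_1,\dots,B_s$ be the open balls of the same radius in $B$ that contain a root of $f$. If each leaf in $B$ lies in some $B_i$, then $D(B)=D(B_1)\vee\cdots\vee D(B_s)$.
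\end{lemma}

\begin{proof}
All these balls have the same valuation, so $e_B(g)=\min_ie_{B_i}(g_{B_i})$. The factors $g_{B_i}$ can be prescribed independently. If we extend the sequences $D(B_i)$ by $\infty$, we get
$$
D(B)_k=\max_{k_1+\cdots+k_s=k}\ \min_iD(B_i)_{k_i}.
$$
The right-hand side is at least a given cut $X$ if and only if the sequences $D(B_i)$ have, in all, at most $k$ terms less than $X$. This is the assertion.
\end{proof}

\begin{lemma}\label{shrink}
Let $B$ be open and $B'\subseteq B$ closed, with $f_B=f_{B'}$. Let $\phi$ be a key polynomial of $B'$, of degree $M$, and put $\la=\mu_{B'}(\phi)-\mu_B(\phi)$.
\begin{enumerate}
\item If $\phi$ is a key polynomial of $B$, then $D(B)=S_{M,\la}(D(B'))$.
\item If $B=\ty$ is a limit type with representative $\phi$, and $B'\subseteq\ty^*$, then $D(\ty)_k=D(B')_k+\lfloor k/M\rfloor\la+i_k\Lambda_\ty$.
\end{enumerate}
\end{lemma}

\begin{proof}
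We prove item 2. The proof of item 1 is the same, with $m=M$, $d=1$, and without the terms that involve $Q$ or $\Lambda_\ty$. Put $m=m_\ty$ and $d=d_\ty$. The two balls contain the same leaves, so
$$
e_\ty(g)=e_{B'}(g)+\mu_{B'}(g)-\mu_\ty(g).
$$
For a key polynomial $Q$ of $\ty$ we have $B'\subseteq\ty_Q$. Hence $\mu_{B'}(\phi)\ge\mu_Q(\phi)=d(\ga_\ty+\la_Q)$, by item 2 of Lemma \ref{balls}. This shows that $\la\ge d\Lambda_\ty$. Consequently, for $0\le i<d$, the cut $j\la+i\Lambda_\ty$ is a nondecreasing function of $jM+im$.

For the upper bound we may suppose that $g=g_\ty$, by (\ref{excess}). Its degree is $jM+im\le k$ with $0\le i<d$, and $\mu_\ty(g)=j\mu_\ty(\phi)+i\ga_\ty$. The leading coefficient of its $\phi$-adic development is monic of degree $im$. Lemmas \ref{key} and \ref{limit} give $\mu_{B'}(g)\le j\mu_{B'}(\phi)+i(\ga_\ty+\Lambda_\ty)$. Therefore,
$$
e_\ty(g)\le D(B')_k+j\la+i\Lambda_\ty\le D(B')_k+\lfloor k/M\rfloor\la+i_k\Lambda_\ty.
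$$

Conversely, let $g=g_{B'}$ have degree at most $k$. This degree is a multiple $jM$ of $M$. The polynomial $G=g\,\phi^{\lfloor k/M\rfloor-j}Q^{i_k}$ has degree at most $k$, and $e_{B'}(G)\ge e_{B'}(g)$. By Lemma \ref{balls}, $\mu_{B'}(G)-\mu_\ty(G)=\lfloor k/M\rfloor\la+i_k\la_Q$. Taking the supremum over $g$ and $Q$ gives the lower bound.
\end{proof}

\begin{proposition}\label{DH}
For every type $\ty$ of order at most $r$ we have $D(\ty)=H(\ty)$. For $U=B(0,0)$ we have $D(U)_k=H^r_k$.
\end{proposition}

\begin{proof}
We use descending induction on the order. In order $r$ we apply item 1 of Lemma \ref{remainder}. Let $\ty$ have smaller order, and keep the notation of Definition \ref{defH}.

Suppose that $h=0$, so that $f_\ty=\phi$ and $e_\ty(g)=v(g(\alpha))-\mu_\ty(g)$. If $\ty$ is ordinary, $n_\ty(g)<M$ forces $n_\ty(g)=0$ and $e_\ty(g)=0$. If $\ty$ is a limit type, item 2 of Lemma \ref{limit} gives $D(\ty)_k\le i_k\Lambda_\ty$, and the polynomials $Q^{i_k}$ give equality.

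Suppose that $h\ge1$. Let $B_i$ and $B_i^\circ$ be the closed and open balls defined by $v(\phi(z))\ge\mu_\ty(\phi)+\nu_i$ and by the strict inequality. Thus $B_0^\circ=\ty$, and for $i\ge1$ both balls lie in $\ty^*$ and have key polynomial $\phi$. The only possible roots of $f$ in $B_h^\circ$ are those of $\phi$. As in the previous paragraph, $D(B_h^\circ)=A^h$, where the sequence is empty if there are no roots.

The open balls of the same radius in $B_i$ that contain roots of $f$ are the branches of slope $\nu_i$ and possibly $B_i^\circ$. Moreover, $B^\circ_{i-1}$ and $B_i$ contain the same roots. So Lemmas \ref{merge} and \ref{shrink} give $D(B_{i-1}^\circ)=A^{i-1}$ for $i=h,\dots,2$, and then $D(\ty)=H(\ty)$.

The last assertion follows from Lemma \ref{merge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdivisors}]
The valuation $\mu_U$ is the Gauss valuation, and $g(\theta)\in\oo_r$ if and only if $W_U(g)\ge0$. We claim that, for $c\in K^*$ and $0\le k<n$,
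\begin{equation}\label{leading}
v(c)\le H^r_k\iff g(\theta)/c\in\oo_r\text{ for some monic $g\in K[x]$ of degree }k,
\end{equation}
and that $g$ can then be taken in $\oo[x]$. If $v(c)\le H_k^r$, Proposition \ref{DH} provides $G$ with $n_U(G)\le k$ and $e_U(G)\ge v(c)$. By (\ref{excess}), we may take $g=x^{k-n_U(G)}G_U\in\oo[x]$. Conversely, a monic $g$ has $\mu_U(g)\le0$, so $W_U(g)\ge v(c)$ implies $e_U(g)\ge v(c)$. This proves the claim.

Let $v(c)>0$. If $v(c)\le H_k^r$, take $g\in\oo[x]$ as in (\ref{leading}). The elements $\theta^ig(\theta)/c$, $0\le i<n-k$, generate a copy of $(\oo/c\oo)^{n-k}$ in $\oo_r/\oo[\theta]$. So $\varepsilon_k(\oo_r)\ge v(c)$.

Conversely, suppose that $\varepsilon_k(\oo_r)\ge v(c)$. The Smith normal form provides $n-k$ polynomials in $\oo[x]_n$, with linearly independent reductions, on which $W_U\ge v(c)$. Some $\oo$-linear combination $g$ of them has a nonzero reduction of degree at most $k$. Then $\mu_U(g)=0$ and $n_U(g)\le k$, so that $H^r_k\ge v(c)$. Since $\varepsilon_k(\oo_r)$ and $H^r_k$ are nonnegative, this proves item 1.

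If $\ind_{r+1}(f)=0$, then $\oo_r=\oo_L$ and equality holds for all $k$. Conversely, suppose that equality holds for all $k$. By Theorem \ref{thindex}, $\oo_L$ is one of the rings attached to some choice of representatives, so (\ref{leading}) and item 1 apply to it as well. Hence, for each $k$, the polynomials of degree $k$ in $\oo_L$ and in $\oo_r$ have the same leading coefficients. By induction on the degree, $\oo_L=\oo_r$. Item 2 now follows from Theorem \ref{thindex}.

In item 3, Definition \ref{defH} involves only elements of $\gq$. So the supremum $D(U)_k$ is attained, and as above it is attained by a monic $g_k\in\oo[x]$ of degree $k$. Then $\bigoplus_k\mathfrak a_kg_k(\theta)\subseteq\oo_r$, and equality follows from (\ref{leading}) by induction on the degree. Finally, the $g_k(\theta)$ form a basis of $\oo[\theta]$.
\end{proof}

\subsection{Fields that are not henselian}\label{secnonh}
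The definitions of $\ind(f)$ and $\varepsilon_k(\oo_L)$ make sense over any valuation ring.

\begin{proposition}\label{hensel}
Let $(K,v)$ be any valued field, with henselization $K^h$, and let $f\in\oo[x]$ be monic and squarefree. Then $f$ is squarefree over $K^h$, and $\ind(f)$ and the $\varepsilon_k(\oo_L)$ are the same over $K$ and over $K^h$.
\end{proposition}

\begin{proof}
The extension $K^h/K$ is separable and has value group $\Gamma$. Its valuation ring $\oo^h$ is a filtered colimit of \'etale $\oo$-algebras. Integral closure commutes with \'etale base change \cite{stacks}, so $\oo_L\otimes\oo^h$ is the integral closure of $\oo^h$ in $K^h[x]/(f)$. Each of its finitely generated submodules lies in $P\otimes\oo^h$, for a finitely generated $\oo[\theta]\subseteq P\subseteq\oo_L$. The modules $P$ and $P\otimes\oo^h$ have the same Smith normal form.
\end{proof}

Thus Theorems \ref{thindex} and \ref{thdivisors}, applied to the polygons of $f$ over $K^h$, compute the index and the elementary divisors over every valued field.

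\end{document}
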